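# Convergent expansions at isolated singularities of the σ_k-Yamabe equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Li and Li proved that solutions of the $\sigma_k$-Yamabe equation, $1\le k<n$, have asymptotic expansions of every finite order at an isolated singularity, with logarithmic terms allowed. For the semilinear case $k=1$, Han, Hung and Wu recently proved that the expansion converges and has no logarithms. We prove this for the fully nonlinear equations, $2\le k\le n-1$. We also give an explicit bijection between germs of singular solutions with a given leading term and germs of harmonic functions vanishing at the origin. The range of $k$ is sharp: for $k=n$, even the first-order expansion fails.

## 1. Introduction

Let $n\ge3$ and $1\le k\le n$. Put $t=-\log|x|$, $\theta=x/|x|$ and $g_0=dt^2+d\theta^2$. The metric $u^{4/(n-2)}|dx|^2=e^{-2w}g_0$ has Schouten tensor
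$$\Lambda(w)=\tfrac12(d\theta^2-dt^2)+\nabla^2w+dw\otimes dw-\tfrac12|\nabla w|^2g_0 .$$
We study smooth solutions, for large $t$, of the $\sigma_k$-Yamabe equation
$$\sigma_k(2\Lambda(w))=\binom nk e^{-2kw},\qquad \Lambda(w)\in\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}.\tag{1.1}$$
Eigenvalues are taken with respect to $g_0$. The case $k=1$ is the Yamabe equation. Let $\mathcal H_j$ be the space of spherical harmonics of degree $j$, let $\Pi_j$ be the projection onto it, and put $\lambda_j=j(j+n-2)$.

### Known results

A radial solution $\xi(t)$ on $\mathbb R$ satisfies $|\xi'|<1$, and
$$h=e^{(2k-n)\xi}(1-\xi'^2)^k-e^{-n\xi}$$
is a nonnegative constant [CGS, CHY]. The value $h=0$ gives the round sphere. We call $\xi$ *singular* if $h>0$. A singular $\xi$ is periodic if $k<n/2$. If $k\ge n/2$, then $\xi'\to y_\infty>0$ as $t\to\infty$, where $y_\infty=(1-h^{1/k})^{1/2}$ for $k=n/2$ and $y_\infty=1$ for $k>n/2$.

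**Theorem A** ([CGS, KMPS] for $k=1$; [HLT] for $2\le k\le n/2$; [HLL, Theorem 1.2 and §6] for $n/2<k<n$). *If $k<n$ and $w$ solves (1.1) with a nonremovable singularity at $x=0$, then*
$$w=\xi(t)+e^{-t}(1+\xi'(t))\,v\cdot\theta+O(e^{-\beta t})\tag{1.2}$$
*for some singular radial solution $\xi$, some $v\in\mathbb R^n$ and some $\beta>1$.*

Han, Li and Li [HLL, Theorems 1.1 and 1.3] continued (1.2) to every finite order:
$$w=\xi+\sum_{i=1}^m\sum_{j=0}^{i-1}c_{ij}(t,\theta)\,t^je^{-\nu_it}+O(t^me^{-\nu_{m+1}t}).\tag{1.3}$$
For $k=1$, Han and Li [HL] constructed solutions with prescribed expansions of finite order. Also for $k=1$, Han, Hung and Wu [HHW] proved that the powers of $t$ are absent, that the series converges, and that the solutions are parametrized by harmonic functions. Related questions at infinity for other equations are studied in [HH]. For $k\ge2$, (1.3) is the best result I know.

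### New results

Fix $k<n$ and a singular radial solution $\xi$. Let $\mathcal M(\xi)$ be the set of germs at $t=\infty$ of solutions of (1.1) with $w-\xi=O(e^{-t})$. By Theorem A, every solution with a nonremovable singularity lies in some $\mathcal M(\xi)$.

If $k<n/2$ and $\xi$ is nonconstant, "periodic" means having the period of $\xi$, and "a period" is a positive multiple of that period. In all other cases, "periodic" means *constant in $t$*, and every positive number is a period.

Put $\rho_0=\max\{0,2-n/k\}$. For $j\ge1$ define $\rho_j$ and $\psi_j$ as follows.

* If $k<n/2$, the equation linearized at $\xi$ has solutions $\psi_j(t)Y(\theta)$, $Y\in\mathcal H_j$, with $\psi_j(0)=1$ and $e^{\rho_jt}\psi_j$ positive and periodic for some $\rho_j>0$ (Lemma 3.1). Put $E=\{0\}$.
* If $k\ge n/2$, let $\rho_j$ be the positive root of $\rho(\rho-\rho_0)=\frac{n-k}{k(n-1)}\lambda_j$, and let $\psi_j=e^{-\rho_jt}$. Put $E=\rho_0\mathbb N_0+ny_\infty\mathbb N_0$.

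Set $\gamma_j=\rho_j-\rho_0$ and
$$\mathcal I=\{\rho_0+\epsilon+\gamma_{j_1}+\dots+\gamma_{j_p}:\ \epsilon\in E,\ p\ge1,\ j_i\ge1\}.$$
We have $\min\mathcal I=\rho_1=1$. Also $\gamma_j$ is comparable to $j$, so $\sum_{\nu\in\mathcal I}e^{-\nu}<\infty$.

**Theorem 1.** *Let $1\le k\le n-1$ and $w\in\mathcal M(\xi)$. For all large $t$,*
$$w(t,\theta)=\xi(t)+\sum_{\nu\in\mathcal I}c_\nu(t,\theta)e^{-\nu t}.\tag{1.4}$$
*Here, for some $C,\eta>0$ independent of $\nu$:*

* *$c_\nu$ is a polynomial in $\theta$ of degree at most $C\nu$;*
* *its coefficients are periodic and holomorphic in $|\operatorname{Im}t|<\eta$;*
* *$|c_\nu|\le C^\nu$ for $|\operatorname{Im}t|<\eta$ and $\theta\in\mathbb S^{n-1}$.*

By the inequalities of Cauchy and Bernstein, (1.4) converges absolutely and uniformly, with all derivatives, for large $t$. No powers of $t$ occur.

For $v\in\mathbb R^n$, conjugating the translation by $-v$ with the inversion gives a conformal map fixing $0$. These maps act on germs of solutions by
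$$w^v(t,\theta)=w\Big(t+\tfrac12\log Q,\ \frac{\theta-rv}{\sqrt Q}\Big)+\tfrac12\log Q,\qquad Q=1-2r\,v\cdot\theta+r^2|v|^2,\quad r=e^{-t}.\tag{1.5}$$
Let $w\in\mathcal M(\xi)$. If $k<n/2$, put $j_0=2$, $Y_1=v\cdot\theta$ and $\tilde w=w^v$, with $v$ as in (1.2). If $k\ge n/2$, put $j_0=1$ and $\tilde w=w$.

**Theorem 2.** *Let $1\le k\le n-1$. For $w\in\mathcal M(\xi)$ the limits*
$$Y_j=\lim_{t\to\infty}\frac{\Pi_j\tilde w(t,\cdot)}{\psi_j(t)},\qquad j\ge j_0,\tag{1.6}$$
*exist. The map $w\mapsto H=\sum_{j\ge1}|x|^jY_j(x/|x|)$ is a bijection from $\mathcal M(\xi)$ onto the germs at $0$ of harmonic functions with $H(0)=0$.*

Both theorems are new for $2\le k\le n-1$. For $k=1$, Theorem 1 and the existence of a bijection are due to [HHW]. There $H$ is recovered through a recursion, whereas (1.6) reads it directly from the solution.

**Theorem 3.** *Let $k=n$. Let $K$ be a convex body with $0$ in its interior and with real-analytic boundary of positive curvature. Let $h_K$ be its support function. Then (1.1) has a solution with*
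$$w=t+e^{-t}h_K(\theta)+O(e^{-2t}).$$
*Unless $K$ is a ball, this solution satisfies (1.2) for no radial $\xi$.*

In these examples the coefficient of $e^{-t}$ need not be a polynomial, so Theorem 1 also fails for $k=n$. We do not classify all solutions in that case.

### Method

As in [HHW], we use strict subadditivity of the exponents and, for $k<n/2$, remove the first harmonic by a conformal map. For $k\ge2$ there are three further difficulties.

1. The linearized operator has variable principal part. We obtain subadditivity from a variational formula for Floquet exponents, of the type in [Sc, R].
2. The nonlinearity contains second derivatives, while near a resonance the linear inverse gains only one. We recover the loss with a time-dependent radius of analyticity, in the spirit of Ovsyannikov's method and of [FT].
3. For $k=n-1$ strict subadditivity is false, since $\gamma_j=j/(n-1)$. We prove a null condition that cancels every resonant term.

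Throughout Sections 2–6, $k<n$.

## 2. A normal form

Put
$$y=\xi',\qquad q=1-y^2,\qquad \kappa=e^{-2k\xi}q^{-k}=(1+he^{n\xi})^{-1},\qquad \mu=\tfrac nk(1-\kappa).$$
The radial equation says that $2\Lambda(\xi)=qD$, where $D=\operatorname{diag}(1-\mu,1,\dots,1)$. For $w=\xi+\varphi$, the equation in (1.1) becomes
$$\sigma_k(M)=\binom nk\kappa e^{-2k\varphi},\qquad M=D+\frac2q\Big(S_y\varphi+d\varphi\otimes d\varphi-\tfrac12|\nabla\varphi|^2g_0\Big),\tag{2.1}$$
where $S_y\varphi=\nabla^2\varphi+y(dt\otimes d\varphi+d\varphi\otimes dt-\varphi_tg_0)$. Since $0<\mu<n/k$,
$$\sigma_i(D)=\binom ni\Big(1-\frac{i\mu}n\Big)\ge\binom ni\Big(1-\frac ik\Big)>0\qquad(i<k).\tag{2.2}$$
The gradient of $\sigma_k$ at $D$ is
$$\binom{n-1}{k-1}\operatorname{diag}(1,a,\dots,a),\qquad a=1-\frac{k-1}{n-1}\mu\ \ge\ a_\infty:=\frac{n-k}{k(n-1)}.\tag{2.3}$$
After multiplying (2.1) by $q/\big(2\binom{n-1}{k-1}\big)$, its linearization is therefore
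$$\mathcal L=\partial_t^2+a\Delta_\theta+b\,\partial_t+c,\qquad b=(1-(n-1)a)y,\qquad c=n\kappa q .$$

Our unknown will be $\phi=e^{\rho_0t}\varphi$, as a function of $\theta$ and a variable $s$ defined below. Let $J\phi=(\phi,\nabla\phi,\nabla^2\phi)$ be its 2-jet for $ds^2+d\theta^2$, in an orthonormal frame whose first vector is $\partial_s$. We write $\langle f\rangle$ for the mean of a periodic function.

**Lemma 2.1.** *There is a real-analytic change of variable $s=s(t)$, with $s(0)=0$ and $s-t$ periodic, that turns (2.1) into*
$$L\phi=\sum_{\epsilon\in E,\ p\ge1}e^{-\epsilon s}B_{\epsilon,p}(s)[J\phi,\dots,J\phi],\qquad L=\partial_s^2+\bar a\Delta_\theta+\bar b\,\partial_s+\bar c,\tag{2.4}$$
*for large $s$, with the following properties.*

* *$\bar a$ is a positive constant, $\langle\bar b\rangle=-\rho_0$, and $B_{0,1}=0$.*
* *Each $B_{\epsilon,p}(s)$ is a symmetric $O(n-1)$-invariant $p$-linear form.*
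* *$\bar b$, $\bar c$ and the $B_{\epsilon,p}$ are periodic, bounded and holomorphic on a strip $|\operatorname{Im}s|<\eta$, and real for real $s$.*
* *$\sum e^{-\epsilon T_0}\|B_{\epsilon,p}\|<\infty$ for some $T_0$, where the norm includes the supremum over the strip.*

*Proof.* Suppose $k<n/2$. Take $s=\langle\sqrt a\rangle^{-1}\int_0^t\sqrt a$. Then $\mathcal L=s'^2L$, with $\bar a=\langle\sqrt a\rangle^2$ and $\bar b\,ds=(s''/s'+b)\,dt$. Since $b$ is $\xi'$ times a function of $\xi$, both $b$ and $\bar b$ have mean zero. Equation (2.1) is entire in $J\phi$, with real-analytic periodic coefficients. Taylor expansion in $J\phi$ and Cauchy's estimates give the claim.

Suppose $k\ge n/2$, and take $s=t$. Put $\hat z=(e^{-\rho_0\xi},e^{-n\xi})$ and $z=(e^{-\rho_0t},e^{-ny_\infty t})$, omitting the first components if $k=n/2$. We have $q=e^{-\rho_0\xi}(h+e^{-n\xi})^{1/k}$. So for large $t$, $dt/d\xi=(1-q)^{-1/2}$ is a convergent power series in $\hat z$ with constant term $1/y_\infty$. Termwise integration gives $y_\infty t=\xi+f(\hat z)$, with $f$ analytic near $0$. Thus
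$$z=(\hat z_1e^{-\rho_0f(\hat z)},\ \hat z_2e^{-nf(\hat z)}),$$
and this map is invertible at $0$. It follows that $y$, $\kappa$ and $e^{\rho_0t}q$ are analytic functions of $z$. Their values at $z=0$ are $y_\infty$, $0$ and a positive number.

Hence
$$F(z,J\phi):=\frac{e^{\rho_0t}q}{2\binom{n-1}{k-1}}\Big(\sigma_k(M)-\binom nk\kappa e^{-2k\varphi}\Big)\tag{2.5}$$
is holomorphic for small $z$ and entire in $J\phi$, and $F(z,0)=0$. Its linear part at $z=0$ is
$$L=e^{\rho_0t}(\partial_t^2+\rho_0\partial_t+a_\infty\Delta_\theta)e^{-\rho_0t}=\partial_t^2-\rho_0\partial_t+a_\infty\Delta_\theta .$$
Now expand $F$ in $z$ and $J\phi$. ∎

**Lemma 2.2.** *If $w$ solves (1.1) and $\phi=O(e^{-\beta t})$ with $\beta>0$, then every derivative of $\phi$ is $O(e^{-\beta t})$.*

*Proof.* We use Savin's small perturbation theorem [Sa], in the following form. Let $\mathcal F(N,p,z,x)$ be continuous and nondecreasing in the matrix $N$, with $\mathcal F(0,0,0,x)=0$. Suppose that it is uniformly elliptic and bounded in $C^2$ in a fixed neighbourhood of $(N,p,z)=0$. Then solutions of $\mathcal F(D^2\phi,D\phi,\phi,x)=0$ in $B_1$ with sufficiently small supremum are bounded in $C^{2,\alpha}(B_{1/2})$. The constants depend only on $n$, $\alpha$ and these data.

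For a symmetric matrix $M$ and $\sigma>0$, let $\Theta(M,\sigma)$ be the unique $\vartheta$ with $M-\vartheta I\in\Gamma_k$ and $\sigma_k(M-\vartheta I)=\sigma$. This function is nondecreasing in $M$, and (1.1) reads
$$\Theta\Big(M,\binom nk\kappa e^{-2k\varphi}\Big)=0 .$$
The functions $y$, $\kappa$ and $(e^{\rho_0t}q)^{\pm1}$ are bounded with all their derivatives for $t\ge0$. By (2.2), (2.3) and the implicit function theorem, the left side is therefore uniformly smooth and uniformly elliptic near $J\phi=0$.

Savin's theorem, applied in coordinate balls of fixed size, bounds $\phi$ in $C^{2,\alpha}$ for large $t$. By interpolation, $J\phi\to0$. Since $0$ is also a solution, $\phi$ solves a homogeneous, uniformly elliptic linear equation with coefficients bounded in $C^\alpha$. Schauder estimates and bootstrapping finish the proof. ∎

## 3. The exponents

Let $L_j=\partial_s^2+\bar b\,\partial_s+\bar c-\bar a\lambda_j$. The factorization
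$$L_j=(\partial_s-m_j+\bar b)(\partial_s+m_j)\tag{3.1}$$
holds exactly when $m_j$ solves the Riccati equation
$$m'=m^2-\bar bm+\bar c-\bar a\lambda_j.\tag{3.2}$$

**Lemma 3.1.** *For $j\ge1$, (3.2) has a unique periodic solution $m_j$ of positive mean $\gamma_j$. The $\gamma_j$ increase strictly, and $\gamma_1=1-\rho_0$. After decreasing $\eta$, all $m_j$ are holomorphic in $|\operatorname{Im}s|<\eta$ and satisfy $|m_j-\sqrt{\bar a\lambda_j}|\le C$ there.*

*Proof.* If $k\ge n/2$, then $m_j=\gamma_j$ is the positive root of $\gamma(\gamma+\rho_0)=a_\infty\lambda_j$.

Let $k<n/2$. Differentiating $\xi^v$ at $v=0$ shows that $e^{-t}(1+\xi')$ is a positive solution of $L_1\psi=0$. This gives $m_1$, with mean $1$. If $\xi$ is constant, then $m_j^2=1+\bar a(\lambda_j-\lambda_1)$ and we are done.

Otherwise, suppose $m_j$ has been found, and consider (3.2) for $j+1$. Where $m=m_j$ we have $(m-m_j)'<0$. Where $m$ equals a large constant $A$ we have $m'>0$. So the backward period map sends $[m_j(0),A]$ into itself. A fixed point gives a periodic solution $m_{j+1}>m_j$. Since $\langle\bar b\rangle=0$, the two Floquet multipliers of $L_j$ have product $1$. This proves uniqueness.

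Finally, write $m=\ell+f$ with $\ell=\sqrt{\bar a\lambda_j}$. Then (3.2) is solved by any fixed point of
$$f\mapsto-\int_0^\infty e^{-2\ell r}\big(f^2-\bar b(\ell+f)+\bar c\big)(s+r)\,dr .$$
For large $j$, this map is a contraction on the ball of radius $\|\bar b\|_\infty+1$ in the bounded periodic holomorphic functions on the strip. By uniqueness, its fixed point is $m_j-\ell$. The finitely many remaining $m_j$ are real-analytic, so they extend boundedly to a smaller strip. ∎

Put $\Psi_j(s)=\exp(-\int_0^sm_j)$, so that $\Psi_j(s)=e^{\rho_0t}\psi_j(t)$. The functions $m_j-\gamma_j$ are uniformly bounded and have mean zero. Together with (3.2), this gives, on the strip and uniformly in $j\ge1$,
$$\gamma_j\asymp j,\qquad |m_j|+|m_j'|\le Cj,\qquad |\Psi_j(s)|\asymp e^{-\gamma_j\operatorname{Re}s}.\tag{3.3}$$

**Lemma 3.2.** *If $k\le n-2$, then*
$$\delta_0:=\inf_{i,j\ge j_0}(\gamma_i+\gamma_j-\gamma_{i+j})>0 .$$
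*If $k=n-1$, then $\gamma_j=j/(n-1)$.*

*Proof.* **The case $k\ge n/2$.** Here $\gamma_1=n/k-1$ and $\gamma_j=\gamma(j)$, where
$$\gamma(x)=-\frac{\rho_0}2+\sqrt{a_\infty\Big(x+\frac{n-2}2\Big)^2-\frac d4},\qquad d=a_\infty(n-2)^2-\rho_0^2=(n-1-\gamma_1)\Big(\gamma_1-\frac1{n-1}\Big).$$
If $k=n-1$, then $d=0$ and $\gamma(x)=x/(n-1)$. If $k\le n-2$, then $d>0$, so $\gamma$ is strictly concave on $[0,\infty)$, with $\gamma(0)=0$. Hence $\delta_0=2\gamma_1-\gamma_2>0$.

**The case $k<n/2$.** We work in the variable $t$. Let $P=\exp\int_0^tb$, which is periodic. The function $m=-\psi_j'/\psi_j$ has mean $\gamma_j$ and satisfies $P(a\lambda_j-c)=Pm^2-(Pm)'$. For a smooth positive periodic $f$, define
$$\mathcal A_f(\lambda)=\big\langle Pf'^2+P(a\lambda-c)f^2\big\rangle\,\big\langle (Pf^2)^{-1}\big\rangle .$$
Integration by parts and the Cauchy–Schwarz inequality give, for all $j\ge1$,
$$\mathcal A_f(\lambda_j)=\big\langle Pf^2(f'/f+m)^2\big\rangle\big\langle(Pf^2)^{-1}\big\rangle\ge\langle f'/f+m\rangle^2=\gamma_j^2.\tag{3.4}$$
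Equality holds for the periodic function $f_j$ given by $f_j^2=\psi_j^2\int_{-\infty}^t(P\psi_j^2)^{-1}$, because $Pf_j^2(f_j'/f_j+m)=1/2$.

Fix $i\ge2$ and $N\ge i+2$. The function $\mathcal A_{f_i}$ is affine in $\lambda$. It is at least $1$ at $\lambda_1$, equals $\gamma_i^2$ at $\lambda_i$, and is at least $\gamma_N^2$ at $\lambda_N$. Thus
$$\gamma_N^2\le1+\alpha_i(\lambda_N-\lambda_1),\qquad\alpha_i:=\frac{\gamma_i^2-1}{\lambda_i-\lambda_1}.$$
With $x=1/i+1/N\in(0,3/4]$, this gives
$$\frac{\gamma_i^2}{i^2}-\frac{\gamma_N^2}{N^2}\ge\Big(\frac1i-\frac1N\Big)\Big\{x+\alpha_i\big(n-2-(n-1)x\big)\Big\}.$$

We claim that the expression in braces has a positive lower bound independent of $i$ and $N$. It is affine in $x$, so we check the endpoints.

* At $x=0$ it equals $(n-2)\alpha_i$. We have $\inf_i\alpha_i>0$, since $\alpha_i>0$ and $\alpha_i\to\bar a$.
* At $x=3/4$ it equals $(3+(n-5)\alpha_i)/4$, which is at least $3/4$ if $n\ge5$.
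* If $n=3$ or $4$, then $k=1$, so $a=1$, $|b|\le n-2$ and $c>0$. Taking $f=P^{-1/2}$ in (3.4) gives $\gamma_i^2\le\lambda_i+(n-2)^2/4$. So $\alpha_i\le21/16$ for $n=3$ and $\alpha_i\le8/5$ for $n=4$. In both cases the value at $x=3/4$ is at least $3/32$.

This proves the claim. Since $\gamma_j/j$ is bounded, there is $c_0>0$ such that
$$\gamma_i-\frac iN\gamma_N\ge c_0\Big(1-\frac iN\Big).$$
Take $N=i+j$ with $i,j\ge2$, and add the inequalities for $i$ and for $j$. This gives $\delta_0\ge c_0$. ∎

Put $\omega_j=\gamma_{\max(j,j_0)}$ for $j\ge0$, and note that $\omega_0>j_0-1$. Fix $\delta>0$ not exceeding $\omega_0$, any positive element of $E$, or (if $k\le n-2$) $\delta_0$. By Lemma 3.2, whenever $l\le j_1+\dots+j_p$,
$$\omega_l\le\omega_{j_1}+\dots+\omega_{j_p}.\tag{3.5}$$
If also $p\ge2$, then
$$\omega_l+\delta\le\omega_{j_1}+\dots+\omega_{j_p},\tag{3.6}$$
except in the **resonant case**: $k=n-1$, all $j_i\ge1$, and $l=j_1+\dots+j_p$.

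## 4. Spherical harmonics and the null condition

We now allow complex-valued functions and extend all forms complex-multilinearly. Put $\theta_+=\theta_1+\mathrm i\theta_2$, where $\theta_1,\theta_2$ are Cartesian components of $\theta$.

**Lemma 4.1.** *Let $\mathcal T:\mathcal H_{j_1}\otimes\dots\otimes\mathcal H_{j_p}\to\mathcal H_l$ be a nonzero $SO(n)$-equivariant linear map. Then each of $l,j_1,\dots,j_p$ is at most the sum of the others. If $l=\sum j_i$, then $\mathcal T(\theta_+^{j_1}\otimes\dots\otimes\theta_+^{j_p})\ne0$.*

*Proof.* Since $\mathcal H_l$ is irreducible, $\mathcal T$ is onto. Under rotations of the $(\theta_1,\theta_2)$-plane, the weights of $\mathcal H_j$ lie in $[-j,j]$, and the space of weight $j$ is spanned by $\theta_+^j$. The vector $\theta_+^l$ is the image of a vector of weight $l$. This gives $l\le\sum j_i$ and the last assertion. Since $\mathcal H_j^*\cong\mathcal H_j$, we may exchange the roles of $l$ and any $j_i$, which gives the other inequalities. ∎

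For $Y\in\mathcal H_j$ put $|Y|=(1+j)^n\|Y\|_{L^2}$. For a function $\phi(s,\theta)$ put $\phi_j=\Pi_j\phi$ and
$$[\phi]_j(s)=(1+j)^2|\phi_j(s)|+(1+j)|\phi_j'(s)|+|\phi_j''(s)|.$$
Elliptic estimates and the embedding $H^{n-1}(\mathbb S^{n-1})\subset L^\infty$ give, at each $s$,
$$\|J\phi_j\|_{L^2}\le C(1+j)^{-n}[\phi]_j,\qquad\|J\phi_j\|_{L^\infty}\le C(1+j)^{-1}[\phi]_j.\tag{4.1}$$

**Lemma 4.2.** *Given $j_1,\dots,j_p$, there are constants $A_l\ge0$, with $\sum_lA_l\le C(n)^p$ and $A_l=0$ for $l>\sum j_i$, such that*
$$\big|\Pi_lB[J\phi^1,\dots,J\phi^p](s)\big|\le A_l\|B\|\prod_i[\phi^i]_{j_i}(s)$$
*for every $O(n-1)$-invariant $p$-linear form $B$ and all $\phi^i$ with values in $\mathcal H_{j_i}$.*

*Proof.* Assume that $j_1$ is the largest $j_i$. At fixed $s$, the projection is a sum of equivariant multilinear maps applied to the harmonics $\partial_s^{d_i}\phi^i(s)$, $0\le d_i\le2$. By Lemma 4.1 it vanishes unless $|l-j_1|\le j_2+\dots+j_p$. There are at most $2\prod_{i\ge2}(1+j_i)$ such $l$, and each satisfies $1+l\le p(1+j_1)$.

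Estimate the first factor in $L^2$ and the others in $L^\infty$, using (4.1). For these $l$ we may take $A_l=C^pp^n\prod_{i\ge2}(1+j_i)^{-1}$. ∎

**Lemma 4.3 (null condition).** *Let $k=n-1$, $p\ge2$, $j_i\ge1$ and $l=\sum j_i$. For all $Y^i\in\mathcal H_{j_i}$,*
$$\Pi_lB_{0,p}\big[J(e^{-\gamma_{j_1}s}Y^1),\dots,J(e^{-\gamma_{j_p}s}Y^p)\big]=0 .$$

*Proof.* Here $s=t$. By (2.5), $F(0,J\phi)$ is a constant multiple of $\sigma_k(D_\infty+A\,\mathcal S\phi)$, where $A$ is a constant and
$$D_\infty=\operatorname{diag}(\rho_0-1,1,\dots,1),\qquad\mathcal S\phi=e^{\rho_0t}S_1(e^{-\rho_0t}\phi).$$
Put $\zeta=e^{-t/(n-1)}\theta_+$, so that $e^{-\rho_0t}\zeta=e^{-t}\theta_+$. Using $\nabla_\theta^2\theta_+=-\theta_+\,d\theta^2$, we find $\mathcal S\zeta=0$. Also $\mathcal S1=\rho_0D_\infty$. So for every polynomial $f$ the chain rule gives
$$\mathcal S(f(\zeta))=\rho_0\big(f(\zeta)-\zeta f'(\zeta)\big)D_\infty+f''(\zeta)\,d\zeta\otimes d\zeta .$$
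Thus $D_\infty+A\,\mathcal S(f(\zeta))$ is a linear combination of $D_\infty$ and $d\zeta\otimes d\zeta$.

The function $\sigma_k$ is affine along rank-one directions, and $\sigma_k(D_\infty)=0$. By (2.3), $\sigma_k$ of this combination is therefore a multiple of
$$\zeta_t^2+a_\infty\nabla_\theta\zeta\cdot\nabla_\theta\zeta=\frac{\zeta^2}{(n-1)^2}-\frac{\zeta^2}{(n-1)^2}=0 .$$
Hence $F(0,J(f(\zeta)))=0$ for every $f$.

Take $f=\sum_ix_i\zeta^{j_i}$ and extract the coefficient of $x_1\cdots x_p$. This gives $B_{0,p}[J\zeta^{j_1},\dots,J\zeta^{j_p}]=0$. Since $\zeta^j=e^{-\gamma_jt}\theta_+^j$, the last assertion of Lemma 4.1 shows that the equivariant map in the statement is zero. ∎

## 5. Weighted estimates

Put $\tau(s)=(1-e^{-\delta s})/\delta$, and fix $\beta$ with $j_0-1<\beta<\omega_0$. We use three systems of weights on $s\ge0$:

| setting | $W_j(s)$ | $R(s)$ |
|---|---|---|
| $\circ$ | $e^{\beta s}$ | $1$ |
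| $-$ | $e^{\omega_j(s-\tau(s))}$ | $e^{\delta s}$ |
| $+$ | $e^{\omega_j(s+\tau(s))}$ | $e^{\delta s}$ |

For $j\ge j_0$ put $\chi_j=\phi_j'+m_j\phi_j$ and $[\phi]_j^*=(1+j)|\chi_j|+|\chi_j'|$. For $j<j_0$ put $[\phi]_j^*=0$. In each setting, define Banach spaces $X$ and $Z$ of functions on $[0,\infty)\times\mathbb S^{n-1}$ by
$$\|\phi\|_X=\sum_{j\ge0}\sup_s W_j\big([\phi]_j+R\,[\phi]_j^*\big),\qquad\|f\|_Z=\sum_{j\ge0}\sup_sW_jR\,|f_j| .$$
Here $\phi$ is $C^2$ and $f$ is continuous. By (4.1), these norms dominate the $C^2$ and $C^0$ norms. We write $X^\circ$, $X^\pm$ and so on when the setting matters.

To keep track of series we also use graded versions of the setting $+$. For $\nu\in\mathcal I-\rho_0$, let $X_\nu$ and $Z_\nu$ consist of the functions $e^{-\nu s}c(s,\theta)$ of finite norm, with $c$ periodic and holomorphic in $|\operatorname{Im}s|<\eta$. The norms are those of the setting $+$, with weights evaluated at $\operatorname{Re}s$ and suprema taken over $\operatorname{Re}s\ge0$, $|\operatorname{Im}s|<\eta$. Finiteness of the norm forces
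$$\Pi_jc=0\quad\text{whenever }\omega_j>\nu.\tag{5.1}$$
Let $\widehat X$ and $\widehat Z$ be the $\ell^1$ direct sums of the $X_\nu$ and of the $Z_\nu$. Summation maps them into $X^+$ and $Z^+$ with norm at most $1$.

**Lemma 5.1.** *In each setting, $L$ has a bounded right inverse $G:Z\to X$, and the following hold.*

1. *$G^-$ is the restriction of $G^\circ$. For $j\ge j_0$ we have $(G^\circ f)_j(0)=0$, and $(G^+f)_j/\Psi_j\to0$ as $s\to\infty$.*
2. *$G^+$ maps $Z_\nu$ into $X_\nu$, with norm bounded independently of $\nu$.*
3. *Every $\phi\in X$ with $L\phi=0$ has the form $\sum_{j\ge j_0}\Psi_jY_j$ with $Y_j\in\mathcal H_j$.*
4. *For $j\ge j_0$ and $Y\in\mathcal H_j$, we have $\|\Psi_jY\|_{X^-}\le Cj^2|Y|$ and $\|\Psi_jY\|_{X_{\gamma_j}}\le Cj^2e^{\gamma_j/\delta}|Y|$.*

*Proof.* We work with one mode at a time, and normalize so that $|f_j|\le(W_jR)^{-1}$.

*Modes $j\ge j_0$.* Following (3.1), set
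$$\chi_j(s)=-\int_s^\infty e^{-\int_s^r(m_j-\bar b)}f_j(r)\,dr .$$
The kernel is at most $Ce^{-\gamma_j(r-s)}$, and $W_jR$ is nondecreasing. Also $\chi_j'=f_j+(m_j-\bar b)\chi_j$. Hence
$$j|\chi_j|+|\chi_j'|\le C(W_jR)^{-1}.$$
Next set
$$\phi_j(s)=\int_0^s\frac{\Psi_j(s)}{\Psi_j(r)}\chi_j(r)\,dr\quad(\text{settings }\circ,-),\qquad\phi_j(s)=-\int_s^\infty\frac{\Psi_j(s)}{\Psi_j(r)}\chi_j(r)\,dr\quad(\text{setting }+).$$
In the setting $\circ$, (3.3) gives
$$W_j(s)|\phi_j(s)|\le \frac Cj\int_0^se^{-(\gamma_j-\beta)(s-r)}dr\le \frac C{j^2}.$$
In the settings $\pm$ we have $1/R=\tau'$, so
$$W_j(s)|\phi_j(s)|\le\frac Cj\int_0^\infty e^{-\gamma_j|\tau(s)-\tau(r)|}\tau'(r)\,dr\le\frac C{j^2}.$$
This is the step that recovers the second derivative. The identities $\phi_j'=\chi_j-m_j\phi_j$ and $\phi_j''=\chi_j'-m_j\phi_j'-m_j'\phi_j$ now give $W_j[\phi]_j\le C$.

*Modes $j<j_0$.* Every solution of $L_j\psi=0$ satisfies, for $s\le r$,
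$$|\psi(s)|+|\psi'(s)|\le C(1+r-s)e^{(j_0-1)(r-s)}\big(|\psi(r)|+|\psi'(r)|\big).\tag{5.2}$$
Indeed, for $k\ge n/2$ we have $L_0=\partial_s^2-\rho_0\partial_s$. For $k<n/2$, the Floquet exponents of $L_1$ are $\pm1$. Those of $L_0$ have real part zero: either $\xi'$ is a nonzero periodic solution, or $L_0=\partial_s^2+c$ with $c$ a positive constant.

In every setting, $W_j(s)/W_j(r)\le Ce^{-\beta(r-s)}$ for $s\le r$, and $\beta>j_0-1$. So variation of constants, integrating from $\infty$, gives a solution with $W_j[\phi]_j\le C$.

This defines $G$ and proves (1). In the setting $+$, all integrals run over $s+[0,\infty)$. They preserve holomorphy and commute with translation by periods. The same bounds hold on each horizontal line of the strip; for (5.2), use Gronwall's inequality along vertical segments. This proves (2).

For (3), the modes $j<j_0$ vanish by letting $r\to\infty$ in (5.2). For $j\ge j_0$, the equation $\chi_j'=(m_j-\bar b)\chi_j$ has no nonzero bounded solution, so $\chi_j=0$. Finally, (4) follows from (3.3) and $0\le\tau\le1/\delta$. ∎

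**Lemma 5.2.** *In each setting,*
$$\big\|e^{-\epsilon s}B_{\epsilon,p}[J\phi^1,\dots,J\phi^p]\big\|_Z\le C^p\|B_{\epsilon,p}\|\prod_i\|\phi^i\|_X .$$
*The same bound holds from $X_{\nu_1}\times\dots\times X_{\nu_p}$ to $Z_{\epsilon+\nu_1+\dots+\nu_p}$, and hence from $\widehat X^p$ to $\widehat Z$.*

*Proof.* The norms are $\ell^1$ sums, so we may assume that $\phi^i$ takes values in a single $\mathcal H_{j_i}$. By Lemma 4.2, the components $l\le\sum j_i$ for which
$$e^{-\epsilon s}R\,W_l\le C\prod_iW_{j_i}\tag{5.3}$$
together satisfy the required bound.

In the setting $\circ$, (5.3) is obvious. In the settings $\pm$, note that $s\pm\tau(s)\ge\max\{0,s-1/\delta\}$. If $\epsilon>0$, then $\epsilon\ge\delta$, and (5.3) follows from (3.5). If $\epsilon=0$, we may assume $p\ge2$, and (5.3) follows from (3.6) except in the resonant case.

It remains to treat the single resonant component $l=\sum j_i$, where $k=n-1$ and $\epsilon=0$. Fix $s_0$, and put $\check\phi^i(s)=e^{-\gamma_{j_i}(s-s_0)}\phi^i(s_0)$. At $s_0$, the function $\phi^i-\check\phi^i$ and its first two $s$-derivatives equal
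$$0,\qquad\chi_{j_i},\qquad\chi_{j_i}'-\gamma_{j_i}\chi_{j_i},$$
where $\chi_{j_i}$ is formed from $\phi^i$. So, at $s_0$,
$$[\phi^i-\check\phi^i]_{j_i}\le C[\phi^i]_{j_i}^*\le\frac{C\|\phi^i\|_X}{R\,W_{j_i}},\qquad[\check\phi^i]_{j_i}\le\frac{C\|\phi^i\|_X}{W_{j_i}} .$$
By Lemma 4.3, $\Pi_lB_{0,p}[J\check\phi^1,\dots,J\check\phi^p]=0$. Telescoping therefore writes the resonant component as a sum of $p$ terms, each containing one factor $J(\phi^i-\check\phi^i)$. That factor supplies $1/R(s_0)$. Lemma 4.2 and (3.5) now give the bound.

The argument is pointwise in $s$, so it applies on the strip as well. ∎

For a period $T$ put $\phi^T=\phi(T+\cdot)$. Equation (2.4) becomes $L\phi^T=\mathcal N_T(\phi^T)$, where
$$\mathcal N_T(\phi)=\sum_{\epsilon,p}e^{-\epsilon(T+s)}B_{\epsilon,p}[J\phi,\dots,J\phi].$$

**Corollary 5.3.** *There is $r_0>0$ such that the following holds for all large periods $T$, in each of $X^\circ,X^-,X^+,\widehat X$. For any $\Phi$, the equation*
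$$\phi=\Phi+G\mathcal N_T(\phi)\tag{5.4}$$
*has at most one solution with $\|\phi\|\le r_0$. If $\|\Phi\|\le r_0/2$, it has a solution with $\|\phi\|\le2\|\Phi\|$.*

*Proof.* We have $\mathcal N_T(0)=0$. On the ball of radius $r_0$, the map $G\mathcal N_T$ has Lipschitz constant at most
$$\|G\|\sum_{\epsilon,p}e^{-\epsilon T}C^p\,p\,r_0^{p-1}\|B_{\epsilon,p}\|.$$
Since $B_{0,1}=0$, this is at most $1/2$ for small $r_0$ and large $T$, by Lemma 2.1 and dominated convergence. Apply the contraction principle. ∎

## 6. Proofs of Theorems 1 and 2

Let $\mathcal M_0$ be the set of germs of solutions of (1.1) with $\phi=O(e^{-\beta's})$ for some $\beta'>j_0-1$.

**Step 1. Every solution in $\mathcal M_0$ satisfies $\phi^T\to0$ in $X^+$ as $T\to\infty$ through periods.**

Choose the number $\beta$ of Section 5 smaller than $\beta'$. By Lemma 2.2,
$$[\phi]_j+[\phi]_j^*\le C(1+j)^{-2}e^{-\beta's},$$
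so $\phi^T\to0$ in $X^\circ$. By Lemma 5.1(1) and (3),
$$\phi^T=\Phi_T+G^\circ\mathcal N_T(\phi^T),\qquad\Phi_T=\sum_{j\ge j_0}\Psi_j\,\phi_j(T).$$
By Lemma 5.1(4), $\Phi_T\to0$ in $X^-$. So for large $T$, Corollary 5.3 gives a solution of the same equation in $X^-$, with norm tending to $0$. The inclusion $X^-\subset X^\circ$ is continuous. Uniqueness in $X^\circ$ therefore shows that this solution is $\phi^T$. Thus $\phi^T\in X^-$ for some period $T$.

For a period $T'\ge2/\delta$ we have
$$W_j^+(s)\le e^{-\omega_0(T'-2/\delta)}\,W_j^-(s+T').$$
Hence $\phi^{T+T'}\to0$ in $X^+$ as $T'\to\infty$.

**Step 2. For a solution in $\mathcal M_0$, the limits $Y_j=\lim_{s\to\infty}\phi_j/\Psi_j$, $j\ge j_0$, exist. They satisfy $|Y_j|\le C^j$, and they determine the germ.**

For a large period $T$, Step 1 and Lemma 5.1(3) give
$$\phi^T-G^+\mathcal N_T(\phi^T)=\sum_{j\ge j_0}\Psi_jY_j^T\in X^+ .$$
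By Lemma 5.1(1), $Y_j^T=\lim_{s\to\infty}\phi_j(T+s)/\Psi_j(s)$. Since $\Psi_j(T+s)=e^{-\gamma_jT}\Psi_j(s)$, the limit $Y_j$ exists and $Y_j^T=e^{-\gamma_jT}Y_j$. Evaluating the norm at $s=0$ shows that $|Y_j^T|$ is bounded in $j$. By (3.3), $|Y_j|\le C^j$.

Two solutions with the same $Y_j$ solve the same equation (5.4) in $X^+$. For large $T$ both have norm at most $r_0$, so they coincide.

**Step 3. Every sequence of real $Y_j\in\mathcal H_j$, $j\ge j_0$, with $|Y_j|\le C^j$ comes from a solution in $\mathcal M_0$. This solution has the expansion of Theorem 1.**

By Lemma 5.1(4) and (3.3), $\Phi=\sum_je^{-\gamma_jT}\Psi_jY_j$ tends to $0$ in $\widehat X$ as $T\to\infty$. Fix a large period $T$ and solve (5.4) in $\widehat X$. The sum of the resulting series solves (5.4) in $X^+$, and it is real by uniqueness. Translating back by $T$, we obtain a solution of (2.4),
$$\phi=\sum_{\nu\in\mathcal I-\rho_0}\tilde c_\nu(s,\theta)e^{-\nu s}=O(e^{-\omega_0s}),$$
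whose limits are the given $Y_j$.

By (5.1), $\tilde c_\nu$ has degree at most $C\nu$ in $\theta$. Evaluating the $X_\nu$ norm over one period gives $|\tilde c_\nu|\le C^\nu$ on the strip. Since $s(t)-t$ is periodic and real-analytic, the functions
$$c_{\nu+\rho_0}(t,\theta)=\tilde c_\nu(s(t),\theta)\,e^{-\nu(s(t)-t)}$$
have the properties listed in Theorem 1, on a thinner strip.

In particular, $w=\xi+e^{-\rho_0t}\phi$ is smooth for large $t$ and satisfies (2.1). As $J\phi\to0$, we have $M-D\to0$. So (2.2) gives $\sigma_i(M)>0$ for $i<k$ and large $t$, while (2.1) gives $\sigma_k(M)>0$. Thus $w$ solves (1.1), and $w\in\mathcal M_0$.

**Step 4. Conclusion.**

The bound $|Y_j|\le C^j$ holds for some $C$ exactly when $\sum|x|^jY_j$ is the expansion of a harmonic function near $0$. Also $\phi_j/\Psi_j=\Pi_jw/\psi_j$ for $j\ge1$. By Steps 2 and 3, every element of $\mathcal M_0$ has the expansion (1.4), so $\mathcal M_0\subset\mathcal M(\xi)$.

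If $k\ge n/2$, then $\mathcal M(\xi)\subset\mathcal M_0$, because $\rho_0<1$. Both theorems follow in this case.

Let $k<n/2$. Every $w\in\mathcal M(\xi)$ is bounded, so $u$ is unbounded and Theorem A applies. The radial solution in (1.2) is $\xi$, since two periodic functions whose difference tends to zero are equal. By (1.5), passing from $w$ to $w^{v'}$ replaces $v$ by $v-v'$ in (1.2), and $\beta$ by $\min\{\beta,2\}$. Also $(w^v)^{v'}=w^{v+v'}$. Therefore $w\mapsto(v,w^v)$ is a bijection from $\mathcal M(\xi)$ onto $\mathbb R^n\times\mathcal M_0$. This proves Theorem 2.

For Theorem 1, it remains to show that (1.5) preserves expansions of the stated form. It turns the term $c_\nu e^{-\nu t}$ into $e^{-\nu t}F_\nu(t,\theta,e^{-t})$, where
$$F_\nu(t,\theta,r)=Q^{-\nu/2}c_\nu\Big(t+\tfrac12\log Q,\ \frac{\theta-rv}{\sqrt Q}\Big).$$
Regard $r$ as an independent complex variable with $|r|\le r_1$, where $r_1$ is small, and let $|\operatorname{Im}t|<\eta/2$.

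The second argument $\theta'$ of $c_\nu$ is bounded and satisfies $\theta'\cdot\theta'=1$. So $\theta'=e\cos\vartheta+e'\sin\vartheta$, with $e,e'$ real orthonormal vectors and $\vartheta$ imaginary and bounded. A trigonometric polynomial of degree $d$ is bounded at $\vartheta$ by $e^{d|\operatorname{Im}\vartheta|}$ times its supremum on $\mathbb R$. Hence $|F_\nu|\le C^\nu$.

The coefficient of $r^m$ in $F_\nu$ is therefore bounded by $C^\nu r_1^{-m}$. It is periodic and holomorphic in $t$, and it is a polynomial in $\theta$ of degree at most $C\nu+m$. The same argument applies to $\xi(t+\frac12\log Q)-\xi(t)+\frac12\log Q$, which vanishes at $r=0$. Finally, $1\in\mathcal I$ and $\mathcal I+1\subset\mathcal I$. Collecting terms with equal exponents proves Theorem 1. ∎

## 7. Proof of Theorem 3

We use the Legendre transform and a Cauchy problem. Cauchy problems were used for conical singularities of two-dimensional Monge–Ampère equations in [GJM]. In this section derivatives are Euclidean.

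Put $U=|x|e^w$, so that the metric is $U^{-2}|dx|^2$. For $k=n$, equation (1.1) says
$$N:=2U\nabla^2U-|\nabla U|^2I>0,\qquad\det N=1 .$$
We seek $U$ in the form $U=p\cdot\nabla V(p)-V(p)$, with $x=\nabla V(p)$. Then $\nabla U=p$ and
$$N=(2UI-|p|^2\nabla^2V)(\nabla^2V)^{-1}.$$
This leads to the Cauchy problem
$$\det\big(2(p\cdot\nabla V-V)I-|p|^2\nabla^2V\big)=\det\nabla^2V,\qquad V=-1,\quad\nabla V=0\quad\text{on }\partial K.\tag{7.1}$$

On $\partial K$, the data force $\nabla^2V=\gamma\,\mathbf n\otimes\mathbf n$, where $\mathbf n$ is the outer unit normal. The equation there is $2^{n-1}(2-|p|^2\gamma)=0$, which has the simple root $\gamma=2/|p|^2$. So (7.1) can be solved analytically for the second normal derivative. The Cauchy–Kovalevskaya theorem gives unique local analytic solutions, and these patch to a solution near $\partial K$.

Write points outside $K$ as $p=p_0(\mathbf n)+d\,\mathbf n$, where $p_0(\mathbf n)\in\partial K$ has normal $\mathbf n$. Then $V=-1+\frac12\gamma d^2+O(d^3)$. The Hessian of $V$ has normal entry $\gamma+O(d)$, mixed entries $O(d)$, and tangential block $\gamma d\,\mathrm{II}+O(d^2)$, where $\mathrm{II}>0$ is the second fundamental form of $\partial K$. So $\nabla^2V>0$ for small $d>0$.

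The matrix $2UI-|p|^2\nabla^2V$ has $n-1$ eigenvalues close to $2$, and it has positive determinant by (7.1). Hence it is positive definite. It commutes with $\nabla^2V$, so $N>0$ and $\det N=1$.

Finally, $x=\nabla V=d\,(\gamma\mathbf n+O(d))$. So $(d,\mathbf n)\mapsto(|x|,x/|x|)$ extends from $d>0$ to an analytic diffeomorphism near $\{0\}\times\mathbb S^{n-1}$ that fixes this set pointwise. Thus $U$ is a smooth solution in a punctured neighbourhood of $x=0$, and
$$U=1+p\cdot x+O(d^2)=1+|x|\,h_K(x/|x|)+O(|x|^2).$$
Then $w=t+\log U$ has the stated expansion. If (1.2) held, we would have $\Pi_jh_K=0$ for all $j\ge2$, so $K$ would be a ball. ∎
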